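# Holomorphy of orthogonal Eisenstein series by Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Scheithauer determined exactly when a Klingen Eisenstein series on the even unimodular lattice of signature $(n,2)$ is a holomorphic modular form. We give a shorter proof of their full theorem, in which the archimedean intertwining integral is never evaluated. The mean value property and Cauchy's formula reduce the problem to whether one Euler product has a pole at one positive point. A single inequality then gives all four cases.

## 1. Introduction

### The series

Let $\mathcal L$ be the even unimodular lattice of signature $(n,2)$, where $n>2$ and $n\equiv2\pmod 8$. Put $V=\mathcal L\otimes\mathbb Q$ and $q(x)=(x,x)/2$. Let $\Omega^+$ be one of the two components of
$$\Omega=\{z\in V_{\mathbb C}: (z,z)=0,\ (z,\bar z)<0\},$$
and let $\Gamma\subset \mathrm{SO}(\mathcal L)$ be its stabilizer. A *modular form of weight $k$* is a $\Gamma$-invariant holomorphic function on $\Omega^+$ that is homogeneous of degree $-k$.

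By a *plane* we mean a primitive isotropic sublattice $I\subset\mathcal L$ of rank 2. The lattice $I^\perp/I$ is positive definite, even and unimodular of rank $n-2$. A fixed orientation of $V$ orients it, because $\mathcal L/I^\perp$ is dual to $I$. This identifies the $\Gamma$-orbits of planes, which are the one-dimensional cusps, with the set $\mathcal X$ of proper classes of such lattices.

For a plane $I$, choose an orthogonal splitting
$$\mathcal L=\langle e_1,e_1'\rangle\oplus\langle e_2,e_2'\rangle\oplus D,\qquad I=\langle e_1,e_2\rangle, \tag{1}$$
with $e_j,e_j'$ isotropic and $(e_j,e_j')=-1$. For a suitable choice of signs, $\Omega^+/\mathbb C^\times$ is represented by the vectors
$$z=Z+e_1'+q(Z)e_1,\qquad Z=\tau'e_2+\tau e_2'+\mathfrak z,$$
where $\mathfrak z\in D_{\mathbb C}$, $\operatorname{Im}\tau>0$ and $q(\operatorname{Im}Z)<0$. The Siegel operator $\Phi$ sends a modular form $F$ to the family of functions $\lim_{\tau'\to i\infty}F$, indexed by $[D]\in\mathcal X$.

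Let $f\in S_k(\mathrm{SL}_2(\mathbb Z))$ be a normalized eigenform and $v:\mathcal X\to\mathbb C$ a non-zero Hecke eigenvector. Write $\pi_f,\pi_v$ for their automorphic representations. As usual, regard $f$ as a function of lattices in $\mathbb C$, homogeneous of degree $-k$, with $f(\mathbb Z+\mathbb Z\tau)=f(\tau)$.

For $z\in\Omega$, the real vectors orthogonal to $z$ form a positive definite space. Hence $(z,I)=\{(z,\lambda):\lambda\in I\}$ is a lattice in $\mathbb C$. Put
$$\phi_I(z)=v(I^\perp/I)\,f\big((z,I)\big),\qquad h_I(z)=\frac{-(z,\bar z)}{4\operatorname{covol}(z,I)},$$
and sum over all planes:
$$E(z,s)=\sum_I\phi_I(z)\,h_I(z)^s. \tag{2}$$

In the coordinates above, $(z,I)=\mathbb Z+\mathbb Z\tau$ and $(z,\bar z)=4q(\operatorname{Im}Z)$. The term of $I$ is therefore
$$v(D)f(\tau)\left(\frac{-q(\operatorname{Im}Z)}{\operatorname{Im}\tau}\right)^s .$$
Grouping the planes into $\Gamma$-orbits shows that (2) is the series $E_{f\otimes v}(Z,s)$ of [MS]. It converges for $\operatorname{Re}s>n-1-k/2$ and continues meromorphically (§2). The phrase "$E(\cdot,0)$ is a modular form" includes regularity at $s=0$.

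### The theorem

All $L$-functions are Euler products over the finite primes. The *weights* of a cuspidal representation of $\mathrm{GL}_m$ are the $m$ eigenvalues of its infinitesimal character. Put $[d]=\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$.

An *Arthur parameter* of $v$ is a formal sum $\bigoplus_j\pi_j[d_j]$ that has the same Satake parameters and infinitesimal character as $\pi_v$ in the standard representation [CL]. The $\pi_j$ are self-dual cuspidal representations of general linear groups, unramified at every prime. We use only two immediate consequences of this definition.

* **(P1)** $L(r,\pi_f\times\pi_v)=\prod_j\prod_{e\in[d_j]}L(r+e,\pi_f\times\pi_j)$.
* **(P2)** The numbers $\mu+e$, for all $j$, all weights $\mu$ of $\pi_j$ and all $e\in[d_j]$, form the multiset $\{0,0,\pm1,\dots,\pm(\frac n2-2)\}$.

**Theorem A** (Müller–Scheithauer [MS, Theorem 5.16]). *Suppose $v$ has Arthur parameter $\bigoplus_j\pi_j[d_j]$. Then $E(\cdot,0)$ is a modular form if and only if one of the following holds:*

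* *(i) $k\ge n+2$;*
* *(ii) $k=n$, and $L(\frac12,\pi_f\times\pi_j)=0$ for some $j$ with $d_j=1$;*
* *(iii) $k=n-2$, and $L(\frac12,\pi_f\times\pi_j)\ne0$ whenever $d_j=1$;*
* *(iv) $k<n-2$, there is a $j$ with $\pi_j\cong\pi_f$ and $d_j=n-k-2$, and $L(\frac12,\pi_f\times\pi_j)\ne0$ whenever $d_j=n-k-1$.*

*In that case $\Phi(E(\cdot,0))=f\otimes v$.*

We deduce this from a criterion that does not mention Arthur parameters. Put
$$\nu=n-1-k,\qquad d=|\nu|,\qquad c(r)=\frac{\zeta(2r)}{\zeta(2r+1)}\cdot\frac{L(r,\pi_f\times\pi_v)}{L(r+1,\pi_f\times\pi_v)}.$$
Since $n$ and $k$ are even, $\nu$ is odd.

**Theorem B.** *If $k\le n-2$, then $E(\cdot,0)$ is a modular form if and only if $c$ has a pole at $d/2$. If $k\ge n$, it is a modular form if and only if $c$ has no pole at $d/2$. Whenever it is a modular form, $\Phi(E(\cdot,0))=f\otimes v$.*

### Earlier work, and what is new

For $k>2n-2$ the series converges at $s=0$. Defining it in lower weight by continuation is Hecke's idea, and Weissauer [W] treated the Siegel case. Relating poles of Eisenstein series to $L$-functions goes back to Langlands [L2]; see [JLZ] for the connection with Arthur parameters.

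The only earlier proof of Theorem A that I know is in [MS]. Like that proof, ours uses Langlands' constant term, the Gindikin–Karpelevich formula and Rankin–Selberg theory. These general results are stated in §2. Lemma 3 is a standard argument that also appears in [MS]. What is new is the treatment of the three steps specific to this problem.

1. **The archimedean factor is not computed.** In [MS, 4.7–4.11] it is evaluated by three substitutions and two beta-type integrals as a quotient of six gamma functions, whose zeros and poles are then compared. Here the mean value property removes $f$ from the integral, and Cauchy's formula in one variable gives the order of vanishing by positivity.
2. **There is no case analysis of trivial zeros.** The proof in [MS, 4.6] works at $\nu/2$, which may be negative. We always work at $d/2>0$, where every denominator is a convergent Euler product. Inequality (8) then handles all numerators in all weights.
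3. **Formula (2) is already adelic.** One only has to let the lattice vary. This replaces the Iwasawa coordinate computations, strong approximation for the spin group, and the adelic double coset decomposition in [MS, 2.1–2.3 and 5.5–5.8].

No result of [MS] is used. Arthur's classification is not used either, since the parameter is a hypothesis of Theorem A.

## 2. The adelic series and the quoted results

Fix one splitting (1), and put
$$U=\mathbb Qe_1+\mathbb Qe_2,\qquad W=D\otimes\mathbb Q,\qquad z_0=(e_1+e_1')+i(e_2+e_2').$$
Let $G=\mathrm{SO}(\mathcal L)$, and let $P=MN$ be the stabilizer of $U$. An element $(A,B)$ of $M=\mathrm{GL}_2\times\mathrm{SO}(W)$ acts by $A$ on $U$, by $B$ on $W$, and by ${}^tA^{-1}$ on $\langle e_1',e_2'\rangle$. The modulus character of $P$ is $|\det A|^{n-1}$.

Let $K$ be the product of $G(\widehat{\mathbb Z})$ and the stabilizer of $\mathbb Cz_0$ in $G(\mathbb R)$. Then $G(\mathbb A)=N(\mathbb A)M(\mathbb A)K$. Let $w\in G(\mathbb Z)$ exchange $e_j$ with $e_j'$ for $j=1,2$ and fix $W$ pointwise. Put $\bar N=wNw$.

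An element $g\in G(\mathbb A)$ gives a point $g_\infty z_0\in\Omega$ and an even unimodular lattice $\mathcal L_g=V\cap g_{\rm fin}(\mathcal L\otimes\widehat{\mathbb Z})$. Define $\varphi_s(g)$ to be the term of (2) for this point, this lattice and the plane $U\cap\mathcal L_g$.

For $\gamma\in G(\mathbb Q)$, the value $\varphi_s(\gamma g)$ is then the term for the same point and lattice and the plane $\gamma^{-1}U\cap\mathcal L_g$. By Witt's theorem, $G(\mathbb Q)$ is transitive on two-dimensional isotropic subspaces. Hence
$$\mathbf E(g,s)=\sum_{\gamma\in P(\mathbb Q)\backslash G(\mathbb Q)}\varphi_s(\gamma g)$$
equals $E(gz_0,s)$ for $g\in G(\mathbb R)$.

The function $\varphi_s$ is left $N(\mathbb A)$-invariant, because $N$ acts trivially on $U$ and $U^\perp/U$. On the right it transforms by a character of $K$ independent of $s$. It is right $w$-invariant, because $w$ fixes $z_0$ and $\mathcal L$.

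Identify $U_{\mathbb R}$ with $\mathbb C$ by $\lambda\mapsto-(z_0,\lambda)$, so that $e_1=1$ and $e_2=i$. For $A\in\mathrm{GL}_2(\mathbb A)$, the lattice $\Lambda_A=A_\infty^{-1}(\mathbb Q^2\cap A_{\rm fin}\widehat{\mathbb Z}^2)\subset\mathbb C$ has covolume $|\det A|^{-1}$. Since $(z_0,\bar z_0)=-4$,
$$\varphi_s(A,B)=v(B_{\rm fin}D)\,f(\Lambda_A)\,|\det A|^s. \tag{3}$$
Here $f(\Lambda_A)|\det A|^{-k/2}$ is the usual adelic cusp form generating $\pi_f$. So $\varphi_s$ is a standard section of the representation $\mathcal I(r)$ obtained by normalized induction from $\pi_f|\det|^r\otimes\pi_v$, where
$$r=s-\nu/2 .$$

We quote three results.

**(E) Eisenstein series** ([L1]; [MW2, II.1.5–7 and IV.1.8–10]; see also [BL]). The series $\mathbf E$ and the intertwining integral
$$\mathcal M\varphi_s(g)=\int_{N(\mathbb A)}\varphi_s(wug)\,du$$
converge absolutely for $\operatorname{Re}r>(n-1)/2$ and continue meromorphically. The composite $\mathcal I(r)\to\mathcal I(-r)\to\mathcal I(r)$ of the operators $\mathcal M$ is the identity. The Laurent coefficients of $\mathbf E$ are automorphic forms orthogonal to all cusp forms. The constant term of $\mathbf E$ along $P$ is $\mathbf E_P=\varphi_s+\mathcal M\varphi_s$. Along proper parabolic subgroups not conjugate to $P$, it is zero.

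**(GK) The Gindikin–Karpelevich formula** ([L2, Chapters 4–5]). For $g\in G(\mathbb R)M(\mathbb A_{\rm fin})$ and $\operatorname{Re}s$ large,
$$\int_{\bar N(\mathbb A_{\rm fin})}\varphi_s(g\bar u)\,d\bar u=c(r)\,\varphi_s(g).$$
The general formula applies because $G$ is split and $G(\mathbb Z_p)$ is hyperspecial at every prime. It has one quotient of $L$-functions for each summand of the dual nilradical, here $(\mathbb C^2\otimes\mathbb C^{n-2})\oplus\wedge^2\mathbb C^2$. The second summand gives the zeta quotient, since $\pi_f$ has trivial central character.

**(RS) Rankin–Selberg $L$-functions** ([JS], [Sh], [MW1, Appendice]; see [Co, Lectures 8–9]). Let $\pi$ be a self-dual cuspidal representation of $\mathrm{GL}_m$. The Euler product $L(r,\pi_f\times\pi)$ converges absolutely for $\operatorname{Re}r>1$. The completed function $L_\infty L$ is meromorphic and has no zeros outside $0<\operatorname{Re}r<1$. It has no real poles unless $\pi\cong\pi_f$, in which case it has simple poles at $0$ and $1$ and no others.

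We also recall the definition of $L_\infty$. Put $\kappa=(k-1)/2$. The parameter of $\pi_{f,\infty}$ is induced from the character $z^\kappa\bar z^{-\kappa}$ of $\mathbb C^\times$. The parameter of $\pi_\infty$ restricts to $\bigoplus z^\mu\bar z^{\mu'}$, where $\mu$ runs over the weights and $\mu-\mu'\in\mathbb Z$. Thus, with $\Gamma_{\mathbb C}(r)=2(2\pi)^{-r}\Gamma(r)$,
$$L_\infty(r,\pi_f\times\pi)=\prod_\mu\Gamma_{\mathbb C}(r+\kappa+\mu+m_\mu),\qquad m_\mu=\max(0,\mu'-\mu-2\kappa)\ge0. \tag{4}$$

## 3. The constant term

For $x,y\in W_{\mathbb R}$, define $a,b\ge1$ by
$$a=1+\tfrac12\big(q(x)+q(y)\big),\qquad b^2=(1+q(x))(1+q(y))-\tfrac14(x,y)^2 .$$
With a suitable normalization of Lebesgue measure, put
$$J(s)=\int_{W_{\mathbb R}^2}\int_{\mathbb R}(a+it)^{-k}(b^2+t^2)^{-s}\,dt\,dx\,dy .$$

**Lemma 1.** *For $\operatorname{Re}s$ large, $\mathcal M\varphi_s=C(s)\varphi_{\nu-s}$, where $C(s)=i^kJ(s)\,c(s-\nu/2)$.*

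*Proof.* We first show that
$$\int_{\bar N(\mathbb R)}\varphi_s(m\bar u)\,d\bar u=J(s)\varphi_s(m)\qquad\text{for }m=(A,B)\in M(\mathbb A). \tag{5}$$
In exponential coordinates $(x,y,t)$ on $\bar N(\mathbb R)$, Haar measure is $dx\,dy\,dt$ and
$$\begin{aligned}
\bar u^{-1}e_1&=e_1+x+q(x)e_1'+\big(\tfrac12(x,y)+t\big)e_2',\\
\bar u^{-1}e_2&=e_2+y+\big(\tfrac12(x,y)-t\big)e_1'+q(y)e_2'.
\end{aligned}$$
Replacing $m$ by $m\bar u$ replaces $\Lambda_A$ by $T\Lambda_A$, where $T$ is the real-linear map $\lambda\mapsto-(z_0,\bar u^{-1}\lambda)$ of $U_{\mathbb R}=\mathbb C$. The two formulas give
$$T\lambda=\alpha\lambda+\beta\bar\lambda,\qquad \alpha=a+it,\qquad\beta=\tfrac12q(x+iy).$$
In particular $\det T=|\alpha|^2-|\beta|^2=b^2+t^2>0$. Therefore
$$\varphi_s(m\bar u)=v(B_{\rm fin}D)\,|\det A|^s\,\alpha^{-k}(b^2+t^2)^{-s}\,H(\beta/\alpha),$$
where $H(\epsilon)=f(\{\lambda+\epsilon\bar\lambda:\lambda\in\Lambda_A\})$ is holomorphic on $|\epsilon|<1$.

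The rotation $x+iy\mapsto e^{i\theta}(x+iy)$ preserves $a$, $b$ and the measure, and multiplies $\beta$ by $e^{2i\theta}$. By the mean value property, we may replace $H(\beta/\alpha)$ in the integral by $H(0)=f(\Lambda_A)$. This proves (5).

Since $G(\mathbb A)=N(\mathbb A)M(\mathbb A)K$, it suffices to check the lemma at $m=(A,B)$. Put $m^*=wmw=({}^tA^{-1},B)$. Conjugate the integration variable by $m$, and use right $w$-invariance, (GK) and (5):
$$\mathcal M\varphi_s(m)=|\det A|^{n-1}\int_{\bar N(\mathbb A)}\varphi_s(m^*\bar u)\,d\bar u=J(s)\,c(r)\,|\det A|^{n-1}\varphi_s(m^*).$$
The lattice $\Lambda_{{}^tA^{-1}}$ is dual to $\Lambda_A$, so it equals $i\,|\det A|\,\Lambda_A$. As $k$ is even, (3) gives $|\det A|^{n-1}\varphi_s(m^*)=i^k\varphi_{\nu-s}(m)$. ∎

By (E), the function $C$ is meromorphic on $\mathbb C$, and
$$\mathbf E_P=\varphi_s+C(s)\varphi_{\nu-s},\qquad C(s)\,C(\nu-s)=1. \tag{6}$$

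**Lemma 2.** *The integral $J(s)$ converges absolutely and locally uniformly for $\operatorname{Re}s>\nu/2$. If $\nu>0$, then $J(\nu)>0$. If $\nu<0$, then $J(0)=0$ and $J'(0)>0$.*

*Proof.* *Convergence.* Put $p=\operatorname{Re}s+(k-1)/2$, so that $2p>n-2$. Since $a\ge b\ge1$, the integrand is bounded by $a^{-1}(b^2+t^2)^{-p}$, which decreases with $p$.

For $x\ne0$, write $y=y_1x/\sqrt{q(x)}+y'$ with $y'\perp x$. Put $X=1+q(x)$ and $Y=1+q(y')$. Then $2a\ge X+y_1^2$ and $b^2=XY+y_1^2\ge XY$. So the integral of the bound over $y_1$ and $t$ is at most
$$\int_{\mathbb R}\frac{2\,dy_1}{X+y_1^2}\int_{\mathbb R}\frac{dt}{(XY+t^2)^p}=\mathrm{const}\cdot X^{-p}\,Y^{1/2-p}.$$
This is integrable over $x\in\mathbb R^{n-2}$ and $y'\in\mathbb R^{n-3}$, because $2p>n-2$.

*Signs.* It suffices to treat the inner integral over $t$. Let $g$ be a rational function with no poles in the closed right half-plane and with $g(\infty)=0$. For an integer $l\ge1$, Cauchy's formula in that half-plane gives
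$$\int_{\mathbb R}\frac{g(it)}{(b-it)^l}\,dt=\frac{2\pi}{(l-1)!}\,(-1)^{l-1}g^{(l-1)}(b).$$

If $\nu>0$, take $l=\nu$ and $g(\omega)=(a+\omega)^{-k}(b+\omega)^{-\nu}$. The left side is the inner integral of $J(\nu)$. The right side is positive by the Leibniz rule.

If $\nu<0$, then $s=0$ lies in the region of convergence, and $J(0)=0$ because $\int_{\mathbb R}(a+it)^{-k}dt=0$. Integration by parts and the case $l=1$ show that the inner integral of $J'(0)$ is
$$-\int_{\mathbb R}\frac{\log(b^2+t^2)}{(a+it)^{k}}\,dt=\frac1{k-1}\int_{\mathbb R}\frac{2it\,(a+it)^{1-k}}{(b+it)(b-it)}\,dt=\frac{2\pi}{k-1}(a+b)^{1-k}>0.\qquad∎$$

It follows that $c$ is meromorphic on $\operatorname{Re}r>0$, and that the formula for $C(s)$ in Lemma 1 holds throughout $\operatorname{Re}s>\nu/2$.

## 4. Proof of Theorem B

**Lemma 3.** *$E(\cdot,0)$ is a modular form if and only if $C$ vanishes at $0$. In that case $\Phi(E(\cdot,0))=f\otimes v$.*

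*Proof.* For a plane $I$, choose $\gamma\in G(\mathbb Q)$ with $\gamma I\subset U$, and put $N_I=\gamma^{-1}N\gamma$. Evaluate (6) at $\gamma g$ with $g\in G(\mathbb R)$. Since $N_I(\mathbb A)=N_I(\mathbb Q)N_I(\mathbb R)N_I(\widehat{\mathbb Z})$, we get, for the measure of total mass one,
$$\int_{N_I(\mathbb Z)\backslash N_I(\mathbb R)}E(uz,s)\,du=\phi_I(z)\big(h_I(z)^s+C(s)h_I(z)^{\nu-s}\big). \tag{7}$$

Suppose $E(\cdot,0)$ is a modular form, and choose $I$ with $v(I^\perp/I)\ne0$. By (7), $C$ is regular at $0$ and $\phi_I+C(0)\phi_Ih_I^\nu$ is holomorphic. The function $\phi_I$ is holomorphic. The function $\phi_Ih_I^\nu$ is not, since at $\mathfrak z=0$ it equals $v(D)f(\tau)(\operatorname{Im}\tau')^\nu$ and $\nu\ne0$. Hence $C(0)=0$.

Conversely, suppose $C(0)=0$. An automorphic form that is orthogonal to all cusp forms and has no non-zero proper constant term is orthogonal to itself, so it is zero. By (E) and (6), this applies to the polar Laurent coefficients of $\mathbf E$ at $s=0$. Thus $\mathbf E$ is regular there, and $\mathbf E(\cdot,0)_P=\varphi_0$.

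Holomorphy in $z$ is equivalent to being killed by the Cauchy–Riemann operators, the right derivatives $R(\xi)$ with $\xi\in\mathfrak p_-$. These kill $\varphi_0$, because every $\phi_I$ is holomorphic. They commute with taking constant terms and preserve orthogonality to cusp forms. The same principle therefore gives $R(\xi)\mathbf E(\cdot,0)=0$, so $F=E(\cdot,0)$ is a modular form.

By Koecher's principle, the Fourier expansion of $F$ in $Z$ is supported on the closed light cone. The terms independent of $\tau'$ thus have index in $\mathbb Ze_2$, and their sum is $F_0(\tau)=\lim_{\tau'\to i\infty}F$. This sum is the average of $F$ over the real translations of $\tau'$, which form the centre of $N_I(\mathbb R)$. Since $\tau$ is $N_I(\mathbb R)$-invariant, $F_0$ is also the full average (7) at $s=0$. So $F_0=v(D)f$. ∎

*Proof of Theorem B.* Write $\operatorname{ord}$ for the order of vanishing, which is negative at a pole. If $k\ge n$, then $\nu=-d$, and Lemmas 1 and 2 give
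$$\operatorname{ord}_{0}C=1+\operatorname{ord}_{d/2}c .$$
If $k\le n-2$, then $\nu=d$, and the same lemmas together with (6) give
$$\operatorname{ord}_0C=-\operatorname{ord}_\nu C=-\operatorname{ord}_{d/2}c .$$
Now apply Lemma 3. ∎

## 5. Proof of Theorem A

Write $L_j(r)=L(r,\pi_f\times\pi_j)$. By (P1), the quotient defining $c$ telescopes:
$$c(r)=\frac{\zeta(2r)}{\zeta(2r+1)}\prod_j\frac{L_j\big(r-\frac{d_j-1}2\big)}{L_j\big(r+\frac{d_j+1}2\big)}.$$
At $r=d/2$, every denominator has argument greater than $1$, so it is finite and non-zero. The factor $\zeta(2r)$ has a simple pole if $d=1$, and is finite and non-zero otherwise.

The numerator $L_j$ is evaluated at $r_j=(d+1-d_j)/2\in\frac12\mathbb Z$. For every weight $\mu$ of $\pi_j$, (P2) and $d\ge\nu$ give
$$r_j+\kappa+\mu=\frac d2+\kappa+\Big(\mu-\frac{d_j-1}2\Big)\ \ge\ \frac\nu2+\kappa-\Big(\frac n2-2\Big)=1. \tag{8}$$
Equality forces $d=\nu$. It can hold for at most one $j$, since $-(\frac n2-2)$ occurs only once in (P2).

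By (8), the gamma factor (4) is finite and non-zero at $r_j$. So $L_j$ has the same order there as its completion, and (RS) gives the following.

* **Zeros.** $L_j$ can vanish at $r_j$ only if $r_j=\frac12$, that is, if $d_j=d$.
* **Poles.** A pole requires $\pi_j\cong\pi_f$. Then $-\kappa$ is a weight, and (8) reads $r_j\ge1$. So there is a pole exactly when equality holds, which means $d=\nu$ and $d_j=\nu-1=n-k-2$. The pole is simple and occurs for at most one $j$.

Put $\delta=1$ if $d=1$, or if $k<n-2$ and $\pi_f[n-k-2]$ is a summand of the parameter. These two cases are disjoint. Put $\delta=0$ otherwise. We have shown that
$$\operatorname{ord}_{d/2}c=-\delta+\sum_{j:\,d_j=d}\operatorname{ord}_{1/2}L_j ,$$
where every term of the sum is non-negative. Thus $c$ has a pole at $d/2$ if and only if $\delta=1$ and $L_j(\frac12)\ne0$ for all $j$ with $d_j=d$.

Now apply Theorem B.

* If $k\ge n+2$, then $\delta=0$ and there is never a pole. This gives (i).
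* If $k=n$, then $d=\delta=1$, and the absence of a pole is condition (ii).
* If $k=n-2$, then $d=\delta=1$, and the presence of a pole is condition (iii).
* If $k<n-2$, then $d=n-k-1$, and the presence of a pole is condition (iv).

The identity $\Phi(E(\cdot,0))=f\otimes v$ is part of Theorem B. ∎
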